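\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\expct}[1]{\langle #1 \rangle}
\newcommand{\pref}[1]{(\ref{#1})}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\eqref}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Universal Bulk Lyapunov Spectrum of Globally-Coupled Chaotic Units}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the bulk of the Lyapunov spectrum of $N$ globally-coupled chaotic units. The $i$th exponent differs from the single-unit value $\lambda_0$ by $\sqrt{D/N}\,\Phi(i/N)$, where $D$ is the diffusion coefficient of the logarithm of the local multipliers and $\Phi$ is an explicit function with no free parameter. We prove this for independent random multipliers at arbitrary coupling and, at weak coupling, for noisy maps and for a class of deterministic expanding circle maps. For random multipliers we also obtain the tails $\sqrt{D\log(N/i)/2i}$, which lead from the bulk to the sub-extensive bands.
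\end{abstract}

\maketitle

Populations of identical units that interact through a mean field serve as models of oscillator arrays, neural assemblies, and matter with long-range forces. Globally-coupled maps (GCM) are the simplest of them. At weak coupling they have a turbulent state, in which the number of unstable directions grows with the number $N$ of units \cite{Kaneko}.

The distribution of these instabilities is only partly understood. Takeuchi {\it et al.} \cite{Takeuchi} found that the Lyapunov exponents (LEs) $\lambda^{(1)}\geq\dots\geq\lambda^{(N)}$ gather at the exponent $\lambda_0$ of one forced unit, apart from two bands of about $\log N$ exponents. In simulations of a random multiplier (RM) model, they saw the bulk deviations from $\lambda_0$ decay as $1/\sqrt N$ and the rescaled spectra fall on one curve. They posed the explanation of this scaling as an open problem, and could not fully confirm it for actual maps.

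Later work has treated the Hamiltonian mean-field model \cite{Ginelli}, the exponents of macroscopic observables \cite{Ahmad}, and the largest LE, whose size dependence turns out to be nonuniversal for positive multipliers \cite{Velasco}. Full spectra have recently been derived for random neural networks, where the coupling has full rank \cite{RNN}. For mean-field coupling, we know of no derivation of the $1/\sqrt N$ law and of no prediction for the curve.

This Letter provides both. We prove that, as $N\to\infty$ with $i/N\to h\in(0,1)$,
\begin{equation}
 \sqrt{N/D}\,\bigl(\lambda^{(i)}-\lambda_0\bigr)\to\Phi(h), \label{eq:main}
\end{equation}
where $D$ is the diffusion coefficient of the logarithm of the local multipliers, and $\Phi$ is given in terms of a real parameter $u$ by
\begin{equation}
 \Phi=\sqrt2\sinh u,\quad h=\frac12\Bigl(1-\coth u+\frac{u}{\sinh^2u}\Bigr). \label{eq:Phi}
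\end{equation}
The rescaled LEs therefore have the limiting density
\begin{equation}
 p(x)=\frac{2}{x^3}\Bigl[\operatorname{arsinh}\frac{x}{\sqrt2}-\frac{x}{\sqrt{2+x^2}}\Bigr]. \label{eq:density}
\end{equation}
Neither the coupling strength nor the signs of the multipliers appear. We derive \eqref{eq:main} from three general conditions, which we verify for the RM model, for noisy GCM, and for deterministic expanding GCM. The mechanism is simple. A growing $k$-volume is carried by $k$ of the units, and a coupling of rank one can exchange only one of them per time step. Each unit then stays for a time of order $N$, during which its growth rate fluctuates by $\sqrt{D/N}$.

We consider products of matrices
\begin{equation}
 J_t=\bigl(I+a^t b^{t\top}\bigr)\,\mathrm{diag}(m_1^t,\dots,m_N^t), \label{eq:J}
\end{equation}
where the sequence of vectors $(a^t,b^t,m^t)$ is stationary and ergodic, with a law invariant under permutations of the units. Set $\lambda_0=\expct{\log|m_j^t|}$ and $\xi_j^t=\log|m_j^t|-\lambda_0$. Throughout, $c$ and $C$ are positive constants independent of $N$, which may change from line to line. The three conditions are as follows.

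(A) $|a_j|,|b_j|\leq N^C$, $|1+b\cdot a|\geq N^{-C}$, and $\expct{|m_j|^c+|m_j|^{-c}}\leq C$.

(B) $\expct{(\sum_{t=1}^{\ell}\xi_1^t)^4}\leq C\ell^2$ for all $\ell$. For some $D\in[c,C]$, which may depend on $N$, the two processes $(DN)^{-1/2}\sum_{1\leq t\leq sN}\xi_j^t$, $j=1,2$, converge in finite-dimensional distributions to independent standard Brownian motions.

(C) Let $z_j=b_j^tm_j^t$ for all $j$, or $z_j=a_j^t/m_j^t$ for all $j$. In both cases, for any set $A$ of units and any coefficients $X_{ij}$ determined by the past,
\begin{equation}
 \mathrm{Prob}\Bigl(\max_{i\in A}\Bigl|z_i+\sum_{j\notin A}X_{ij}z_j\Bigr|\leq N^{-C}\,\Big|\,\text{past}\Bigr)\leq C\re^{-c|A|}. \nonumber
\end{equation}
The past is any filtration to which $(a^t,b^t,m^t)$ is adapted, taken at time $t-1$.

The first example is the RM model of Ref.~\cite{Takeuchi},
\begin{equation}
 v_j^{t+1}=\mu_j^t\Bigl[(1-\ep)v_j^t+\frac{\ep}{N}\sum_l v_l^t\Bigr], \label{eq:RM}
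\end{equation}
with any $\ep\neq0,1$. The $\mu_j^t$ are iid, with $\expct{|\mu|^c+|\mu|^{-c}}<\infty$ and $D=\mathrm{var}\log|\mu|>0$. Their law may be discrete, and their sign fixed or fluctuating. Regrouping the factors gives \eqref{eq:J} with $m_j=(1-\ep)\mu_j$, $a_j=1$, and $b_j=\ep/[(1-\ep)N]$. Condition (A) is clear and (B) is the central limit theorem. For (C), fix the multipliers outside $A$. The $|A|$ inequalities are then independent, and each has probability at most $1-c$, since $\mu$ is not constant.

We first reduce the spectrum to an optimization problem. The partial sum
\begin{equation}
 \Sigma_k=\sum_{i\leq k}\bigl(\lambda^{(i)}-\lambda_0\bigr) \nonumber
\end{equation}
is the growth rate of the largest $k\times k$ minor of $J_T\cdots J_1$, once the $m_j$ are rescaled so that $\lambda_0=0$, as we now assume. A {\it path} $\gamma$ is a sequence of sets $\gamma_t$ of $k$ units in which consecutive sets differ by at most one swap. Its {\it score} is $\sum_{t=1}^T\sum_{j\in\gamma_t}\xi_j^t$. Given $n\geq2$, a path is {\it slow} if $\gamma_t=\gamma_{t-1}$ whenever $n$ divides $t$. Let $H_k$ be the upper limit, as $T\to\infty$, of the mean best score divided by $T$, and let $H_k^{(n)}$ be the same quantity for slow paths. We claim that (A) and (C) imply, for every $k$,
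\begin{equation}
 H_k^{(n)}-Cn\log^2N\leq\Sigma_k\leq H_k+C\log N. \label{eq:reduction}
\end{equation}
Path expansions and reflected walks have long been used to estimate the largest LE \cite{Daido,Paths}. Here they give access to all the LEs.

The upper bound is direct. A minor of $I+ab^\top$ vanishes if its row and column sets differ by more than one swap, and is at most $N^C$ otherwise. By the Cauchy-Binet formula, a minor of the product is thus a sum of at most $N^{2T}$ terms, each bounded by $N^{CT}$ times the exponential of a score.

For the lower bound we must control the cancellations between these terms. Fix a nonrandom slow path $\gamma$, and let $\omega_t(S)$ be the minor of $J_t\cdots J_1$ with rows $S$ and columns $\gamma_0$. Put $\Xi_t=\max_j|\xi_j^t|$. By (A), we can choose $L=C\log N$ such that $N\expct{(\Xi_t-L)_+}\leq1$. We follow the largest minor near $\gamma_t$ by means of
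\begin{gather}
 \Psi_t=\max_S\bigl[\log|\omega_t(S)|-\phi(x_t(S))\bigr], \label{eq:Psi}\\
 x_t(S)=|S\setminus\gamma_t|-\{t/n\},\quad \phi(x)=\tfrac{\kappa}{2}(x+2)^2, \nonumber
\end{gather}
where $\kappa=2nL$ and $\{\cdot\}$ is the fractional part. Because $\gamma$ is slow, $x_t(S)-1+1/n\leq x_{t-1}(S)$ for every $S$.

Now let $S$ maximize $\log|\omega_{t-1}(S)|-\phi(x_t(S)-1+1/n)$. This maximum is at least $\Psi_{t-1}$, and $S$ is determined by the past. Write $x=x_t(S)$, $A=S\setminus\gamma_t$, $B=\gamma_t\setminus S$, and $d=|A|=|B|$. Within a bounded distance of $x$, the slope of $\phi$ is $\kappa d+\cO(\kappa)$. The image of the coordinate plane $\gamma_0$ at time $t-1$ has a basis $e_i+\sum_{j\notin S}X_{ji}e_j$, $i\in S$, with $X_{ji}=\pm\omega_{t-1}(S-i+j)/\omega_{t-1}(S)$. The maximality of $S$ gives
\begin{equation}
 |X_{ji}|\leq\re^{-\kappa d+\cO(\kappa)}\qquad(i\in A,\ j\in B). \label{eq:Xsmall}
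\end{equation}

The diagonal factor of $J_t$ turns $X_{ji}$ into $\hat X_{ji}=m_jX_{ji}/m_i$, and $\omega_{t-1}(S)$ into a number $\hat\omega$ with
\begin{equation}
 \log|\hat\omega|\geq\log|\omega_{t-1}(S)|+\sum_{j\in\gamma_t}\xi_j^t-2d\,\Xi_t. \label{eq:diag}
\end{equation}
For the rank-one factor, the matrix determinant lemma and the Sherman-Morrison formula give
\begin{gather}
 \omega_t(S)=\Delta\,\hat\omega,\quad
 \omega_t(S-i+j)=\pm\bigl(\Delta\hat X_{ji}+q_jr_i\bigr)\hat\omega, \label{eq:update}\\
 r_i=b_i+\sum_{j\notin S}b_j\hat X_{ji},\qquad
 q_j=a_j-\sum_{i\in S}\hat X_{ji}a_i, \nonumber
\end{gather}
with $\Delta=1+\sum_{i\in S}r_ia_i$. The quantities $m_ir_i$ ($i\in A$) and $q_j/m_j$ ($j\in B$) have exactly the form appearing in (C). Hence, except with conditional probability $C\re^{-cd}$, there are $i\in A$ and $j\in B$ with $|q_jr_i|\geq N^{-C}\re^{-2\Xi_t}$. We call such a step a success, and any other step a failure.

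At a success there are two possibilities. If $|\Delta\hat X_{ji}|\leq|q_jr_i|/2$, then $|\omega_t(S-i+j)|\geq|q_jr_i\hat\omega|/2$, and this set is one swap closer to $\gamma_t$. If not, \eqref{eq:Xsmall} gives $\log|\Delta|\geq\kappa d-\cO(\kappa+\Xi_t)$, so that $\omega_t(S)$ itself has grown by as much as one swap would save in the penalty $\phi$. In both cases
\begin{equation}
 \Psi_t\geq\log|\hat\omega|-\phi(x-1)-\cO(\kappa+\Xi_t). \nonumber
\end{equation}
At a failure we use the inverse of $I+ab^\top$, which has the same form. It expresses $\hat\omega$ as a combination, with coefficients at most $N^C$, of the $\omega_t(S')$ with $S'$ within one swap of $S$. One of these is at least $N^{-C}|\hat\omega|$ in modulus, so the last inequality holds with $\phi(x+1)$ in place of $\phi(x-1)$.

Let $Y_t=d$ at a failure and $Y_t=0$ at a success. Together with \eqref{eq:diag}, we have obtained
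\begin{align}
 \Psi_t-\Psi_{t-1}\geq{}&\sum_{j\in\gamma_t}\xi_j^t+\Bigl(\frac{\kappa}{n}-2\Xi_t\Bigr)d \nonumber\\
 &-2\kappa Y_t-C(\kappa+\Xi_t). \label{eq:step}
\end{align}
The second term is at least $-2N(\Xi_t-L)_+$. Moreover $\expct{\re^{cY_t}|\text{past}}\leq C$, so that $\expct{\exp(c\sum_tY_t)}\leq C^T$ for each path. There are at most $2^NN^{2T}$ paths, and Jensen's inequality gives
\begin{equation}
 \Bigl\langle\max_\gamma\sum_{t\leq T}Y_t\Bigr\rangle\leq C(T\log N+N). \nonumber
\end{equation}
We may therefore sum \eqref{eq:step} along the best slow path, even though that path depends on the future. Since $\Psi_0=-2\kappa$ and $\re^{\Psi_T}$ does not exceed the largest minor, \eqref{eq:reduction} follows.

We next solve the optimization problem, starting with a single unit. For numbers $\zeta_1,\dots,\zeta_R$ and a price $\Gamma>0$, define
\begin{equation}
 V=\max_{\sigma\in\{0,1\}^R}\Bigl[\sum_p\sigma_p\zeta_p-\Gamma\,\mathrm{runs}(\sigma)\Bigr], \label{eq:V}
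\end{equation}
where $\mathrm{runs}(\sigma)$ counts the maximal strings of ones. This is the upward truncated variation of the walk with steps $\zeta_p$. Its Brownian theory and its link with two-sided reflection are known \cite{TV}, and we rederive the little that we need.

Let $V_p$ be the optimum after $p$ steps, and let $V_p+Z_p-\Gamma$ be the optimum when a run, possibly empty, is open and paid for. Dynamic programming gives $Z_0=0$ and
\begin{equation}
 Z_p=Z_{p-1}+\zeta_p+O_p^--O_p^+,\qquad V=\sum_pO_p^+, \nonumber
\end{equation}
where $O_p^\pm\geq0$ are the smallest corrections that keep $Z_p$ in $[0,\Gamma]$. If the $\zeta_p$ are iid and $\expct{\re^{\theta\zeta}}=1$, averaging the increments of $Z_p$ and of $\re^{\theta Z_p}$ yields
\begin{gather}
 \sum_p\expct{O_p^--O_p^+}=\expct{Z_R}-R\expct{\zeta}, \label{eq:w1}\\
 \sum_p\bigl\langle\re^{\theta\Gamma}(\re^{\theta O_p^+}-1)-(1-\re^{-\theta O_p^-})\bigr\rangle=1-\expct{\re^{\theta Z_R}}. \label{eq:w2}
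\end{gather}
Take $\zeta_p=w_p-\nu\delta$, with $w_p$ centered Gaussian of variance $\delta$, so that $\theta=2\nu$. Put $G_{\delta,R}=\expct{V}/(R\delta)$, and let $\delta\to0$ with $R\delta\to\infty$. Since $O_p^\pm\leq|\zeta_p|$, linearizing the exponentials in \eqref{eq:w2} costs a vanishing relative error plus $o(\delta)$ per term. Eliminating $O^-$ with \eqref{eq:w1}, we find
\begin{equation}
 G_{\delta,R}(\nu,\Gamma)\to G(\nu,\Gamma)=\frac{\nu}{\re^{2\nu\Gamma}-1}. \label{eq:G}
\end{equation}
This extends to $\nu=0$ because $G_{\delta,R}$ is 1-Lipschitz in $\nu$.

In the Gaussian case the optimal $\sigma$ is almost surely unique and locally constant in $w$. The function $G_{\delta,R}$ is convex, with gradient $-(h',\rho')$, where $h'=\expct{\sum_p\sigma_p}/R$ is the occupation and $\rho'=\expct{\mathrm{runs}}/(R\delta)$ is the rate of entries. By convexity, the gradients converge to those of $G$. With $u=\nu\Gamma$, the latter are
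\begin{equation}
 -\partial_\nu G=\frac12\Bigl(1-\coth u+\frac{u}{\sinh^2u}\Bigr),\quad
 -\partial_\Gamma G=\frac{\nu^2}{2\sinh^2u}. \nonumber
\end{equation}
We fix $\nu$ and $\Gamma$ by requiring occupation $h$ and entry rate one. This gives $\nu=\sqrt2\sinh u$, with $u$ related to $h$ as in \eqref{eq:Phi}, and
\begin{equation}
 \mathcal{S}(h)\equiv G+\nu h+\Gamma=\frac{\sqrt2\,u}{\sinh u},\qquad \mathcal{S}'(h)=\Phi(h). \label{eq:S}
\end{equation}
It remains to show that $\Sigma_k/\sqrt{DN}\to\mathcal{S}(h)$ when $k/N\to h$.

To apply (B), we cut time into blocks of $\ell=\lfloor\delta N\rfloor$ steps, and let $w_j^p$ be the sum of $\xi_j^t/\sqrt{DN}$ over block $p$. Freezing a path at the beginning of each block changes its score only slightly. Indeed, within a block, the units differ from their frozen status on at most $2\ell$ time intervals in total. Each such interval is a disjoint union of dyadic intervals $\mathcal{I}$, at most two of each length. By H\"older's inequality, the change of score is bounded, for all paths at once, by
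\begin{equation}
 \mathcal{E}=(4\ell)^{3/4}\sum_{2^r\leq\ell}\Bigl(\sum_j\sum_{|\mathcal{I}|=2^r}\Bigl|\sum_{t\in\mathcal{I}}\xi_j^t\Bigr|^4\Bigr)^{1/4}. \nonumber
\end{equation}
The moment bound in (B) gives $\expct{\mathcal{E}}\leq C\ell(N\ell)^{1/4}$, that is, at most $C\delta^{1/4}\sqrt N$ per step.

Over a window of $R$ blocks, a frozen path occupies $k$ units in every block and has at most $k+R\ell$ runs. Its score, divided by $\sqrt{DN}$, is therefore at most
\begin{equation}
 \sum_jV_j+\nu\delta kR+\Gamma(k+R\ell), \nonumber
\end{equation}
where $V_j$ is \eqref{eq:V} for $\zeta_p=w_j^p-\nu\delta$. As $V$ is Lipschitz, (B) implies $\expct{V_j}\to R\delta\,G_{\delta,R}$. Dividing by $R\ell$, we get
\begin{equation}
 \limsup_{N\to\infty}\frac{H_k}{\sqrt{DN}}\leq G_{\delta,R}+\nu h+\Gamma+\frac{\Gamma}{R\delta}+C\delta^{1/4}, \label{eq:upper}
\end{equation}
and the right-hand side can be made arbitrarily close to $\mathcal{S}(h)$.

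Conversely, increase $\Gamma$ slightly, which makes $-\partial_\Gamma G<1$. Take $\delta$ small and $R\delta$ large, so that $\rho'<1$, and choose $n$ with $1-1/n>\rho'$. Let unit $j$ follow its own optimal $\sigma$ in consecutive windows of $R$ blocks, starting at the blocks $p\equiv j$ (mod $R$). Let $\mathcal{U}_p$ be the set of units that are on in block $p$. By (B) and permutation symmetry, the choices of any two units are asymptotically independent. Thus, in probability and uniformly in $p$,
\begin{equation}
 |\mathcal{U}_p|=h'N+o(N),\quad|\mathcal{U}_{p+1}\setminus\mathcal{U}_p|\leq\rho'\ell+o(N). \nonumber
\end{equation}
Adding or removing $o(N)$ units brings each $\mathcal{U}_p$ to the size $k'=\lfloor h'N\rfloor$. By the Cauchy-Schwarz inequality, this changes the mean of $\sum_{j\in\mathcal{U}_p}w_j^p$ by $o(N)$.

Consider the slow path that, during block $p$, moves toward $\mathcal{U}_{p+1}$ as fast as it can. It has $(1-1/n)\ell+\cO(1)$ swaps per block at its disposal, which exceeds the demand $\rho'\ell$ by an amount proportional to $N$. Any lag is thus made up within a number of blocks independent of $N$. So, after the first few blocks, the path begins block $p$ at $\mathcal{U}_p$ with probability $1-o(1)$. The exceptional event costs $o(N)$ in the mean, again by Cauchy-Schwarz. Since the optimal rule satisfies $\expct{\sum_p\sigma_pw_p}=R\delta(G_{\delta,R}+\nu h'+\Gamma\rho')$ in the Gaussian limit,
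\begin{equation}
 \liminf_{N\to\infty}\frac{H_{k'}^{(n)}}{\sqrt{DN}}\geq G_{\delta,R}+\nu h'+\Gamma\rho'-C\delta^{1/4}. \label{eq:lower}
\end{equation}
Here $h'$ and the right-hand side can be made arbitrarily close to $h$ and $\mathcal{S}(h)$.

The functions $k/N\mapsto\Sigma_k/\sqrt{DN}$, linearly interpolated, are concave. They vanish at $0$, tend to zero at $1$ by (A), and are bounded at $1/2$ by Eqs.~\pref{eq:reduction} and \pref{eq:upper}. They are therefore Lipschitz on compact subsets of $(0,1)$, uniformly in $N$, and Eqs.~\pref{eq:reduction}, \pref{eq:upper} and \pref{eq:lower} show that they converge to $\mathcal{S}$. Concave functions with a differentiable limit converge together with their slopes, and this proves \eqref{eq:main}.

At this stage, then, the law \pref{eq:main} is established under (A)--(C), and in particular for the RM model. One consequence follows from $\max\mathcal{S}=\mathcal{S}(1/2)=\sqrt2$. For the RM model with $\lambda_0=0$, the case simulated in Ref.~\cite{Takeuchi}, the sum of the positive LEs is asymptotic to $\sqrt{2DN}$.

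For the RM model we can also follow the spectrum far outside the bulk. Let $\log^3N\ll k\ll N$ and $\Lambda=\log(N/k)$. We show that
\begin{equation}
 \lambda^{(k)}-\lambda_0\simeq\lambda_0-\lambda^{(N+1-k)}\simeq\sqrt{\frac{D\log(N/k)}{2k}}, \label{eq:tail}
\end{equation}
where $\simeq$ means that the ratio tends to one.

For the upper bound, use blocks of one step, with $\zeta=\xi-\nu$, $\theta=\sqrt{2\Lambda/(Dk)}\to0$, and $\nu=\theta^{-1}\log\expct{\re^{\theta\xi}}\simeq D\theta/2$. Equations \pref{eq:w1} and \pref{eq:w2}, with $\re^x\geq1+x$, give $(\re^{\theta\Gamma}-1)\expct{V}\leq R\nu+\Gamma$. Counting runs as before,
\begin{equation}
 H_k\leq\frac{N\nu}{\re^{\theta\Gamma}-1}+k\nu+\Gamma\simeq\sqrt{2Dk\Lambda} \nonumber
\end{equation}
for the choice $\re^{\theta\Gamma}=1+\Lambda N/k$.

For the lower bound, let every allowed swap of a slow path remove the unit that has stayed longest. Each stay then has a nonrandom length $k_n=kn/(n-1)+\cO(1)$. Bring in the outside unit with the largest sum of $\xi$ over the coming stay. This sum is at least the $(k+1)$th largest of $N$ independent sums. By the moderate deviation principle \cite{DZ}, for fixed $0<\alpha<1$, each sum exceeds $\alpha\sqrt{2Dk_n\Lambda}$ with probability $(k/N)^{\alpha^2+o(1)}\gg k/N$. Hence so does the $(k+1)$th largest, with probability tending to one. Its negative part has mean $\cO(\sqrt k)$, because it is no smaller than the average of the $N-k$ lowest sums. Therefore $H_k^{(n)}\geq[1-o(1)]\sqrt{2Dk\Lambda(1-1/n)}$.

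The errors in \eqref{eq:reduction} are negligible for $k\gg\log^3N$, so $\Sigma_k\simeq\sqrt{2Dk\Lambda}$. By concavity, $\lambda^{(k)}-\lambda_0$ lies between the slopes of the chords from $k$ to $(1\pm\eta)k$. Letting $\eta\to0$ gives \eqref{eq:tail} at the upper end. The lower end follows by applying this to the inverse matrices, which form another RM model.

We now turn to nonlinear maps, whose multipliers are correlated in time and across units. Here $\lambda_0$ and $D=\sum_{t\in\mathbb{Z}}\expct{\xi_1^0\xi_1^t}$ are averages in the coupled system of size $N$.

We use the following criterion for (B). Suppose that the $\xi_j$ are functions of a stationary, permutation-symmetric Markov chain on the $N$-torus, with transition operator $\cP$. Let $\|\psi\|_j$ denote either the maximal oscillation of $\psi$ in the $j$th variable or $\sup|\partial_j\psi|$, and put $[\psi]=\sum_j\|\psi\|_j$. Then (B) holds provided that $D\geq c$, $[\xi_j]\leq C$, and
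\begin{gather}
 [\cP^t\psi]\leq C\re^{-ct}[\psi], \label{eq:mix}\\
 |\mathrm{Cov}(\psi,\psi')|\leq C\sum_l\|\psi\|_l\|\psi'\|_l+\frac{C}{N}[\psi][\psi'], \label{eq:cov}
\end{gather}
where the covariance is taken over one step from any state.

To see this, we apply Gordin's martingale method \cite{Martingale}. The function $\chi_j=\sum_{t\geq0}\cP^t\xi_j$ is bounded and has $[\chi_j]\leq C$. By symmetry, $\|\chi_j\|_l\leq C/N$ for $l\neq j$. Up to a bounded term, $\sum_t\xi_j^t$ is a martingale with bounded increments $\chi_j(t)-(\cP\chi_j)(t-1)$, so Burkholder's inequality gives the fourth moments. By \eqref{eq:cov}, the increments of two different units have conditional covariance $\cO(1/N)$. The conditional variance $\cP\chi_j^2-(\cP\chi_j)^2$ has mean $D$ and bounded $[\cdot]$. By \eqref{eq:mix}, its average over $sN$ steps has variance $\cO(1/N)$. The martingale central limit theorem now gives (B).

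Our first nonlinear system is the standard GCM with noise,
\begin{equation}
 y_j^{t+1}=(1-\ep)f(y_j^t)+\frac{\ep}{N}\sum_lf(y_l^t)+\eta_j^t\pmod 1. \label{eq:noisy}
\end{equation}
Here $f$ is a piecewise $C^1$ map of $[0,1]$, with $\log|f'|$ bounded and not almost everywhere constant. The skewed tent maps of Ref.~\cite{Takeuchi} qualify. The $\eta_j^t$ are iid, with a Lipschitz density on the circle that is bounded below by some $p_0>0$. We claim that \eqref{eq:main} holds for all sufficiently small $\ep\neq0$.

The Jacobian has the form \pref{eq:J}, with $m_j=(1-\ep)f'(y_j)$ and with $a,b$ as in the RM model. Given the past, the $y_j$ are independent with densities at least $p_0$. This gives (C) as before, and also \eqref{eq:cov} for oscillations. Changing $y_j$ alters the next law of unit $j$ by at most $1-p_0$ in total variation, and that of any other unit by $\cO(\ep/N)$. Thus $[\cP\psi]\leq(1-p_0+\cO(\ep))[\psi]$, which is \eqref{eq:mix}. The series for $D$ converges uniformly, and each of its terms tends to the uncoupled value as $\ep\to0$, uniformly in $N$. The uncoupled $D$ is positive, since otherwise $\chi$, and hence $\xi=\chi-\cP\chi$, would be constant. So $D\geq c$ for small $\ep$.

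We finally treat a deterministic GCM on the torus,
\begin{equation}
 x_j^{t+1}=f(y_j^t),\qquad y_j^t=x_j^t+\frac{\ep}{N}\sum_lg(x_l^t). \label{eq:det}
\end{equation}
Here $f$ is a smooth circle map with $f'>1$ and with $D>0$ when uncoupled, and $g$ is a trigonometric polynomial. We require that neither $f'$ nor $g'/f'$ be constant on any fiber $f^{-1}(x)$. An example is $f(y)=3y+\alpha\sin2\pi y$ with small $\alpha\neq0$, and $g(x)=\sin2\pi x$; its $D$ is positive because the fixed points $0$ and $1/2$ have different slopes. We claim that \eqref{eq:main} holds for all sufficiently small $\ep\neq0$, with respect to the smooth invariant measure.

The global map $F$ is expanding. It therefore has a unique smooth invariant density, to which the iterates of any smooth density converge in $C^2$ \cite{Baladi}. Read backward in time, the stationary dynamics is a Markov chain that picks one preimage at each step. Along this chain, the transposed Jacobians have the form \pref{eq:J}, with $m_j=f'(y_j)$, $a_j=g'(x_j)$, and $b_j=\ep/N$. They have the same LEs as $F$, and (A) is clear.

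We need estimates on this chain that are uniform in $N$. Let $\rho_0$ be the invariant density of $f$, and write symmetric densities as $\re^{U}\prod_j\rho_0(x_j)$. With sup norms, define
\begin{equation}
 |U|=\max\bigl(\|\partial_1U\|,\ \|\partial_1^2U\|,\ N\|\partial_1\partial_2U\|\bigr). \nonumber
\end{equation}
Let $Q$ be the backward Markov operator of $f^\tau$. By the spectral gap of expanding maps in $C^1$ and $C^2$ \cite{Baladi}, we can fix $\tau$ such that $\|(Q\psi)'\|\leq\|\psi'\|/8$ and $\|(Q\psi)''\|\leq(\|\psi'\|+\|\psi''\|)/8$.

Using lifts of $f$, we factor $F^\tau=f^\tau\circ\Theta_{\tau-1}\circ\dots\circ\Theta_0$. Here $\Theta_0$ is the coupling $x\mapsto y$, and $\Theta_t=f^{-t}\circ\Theta_0\circ f^t$. Each $\Theta_t$, as well as its inverse, has the form $x_j\mapsto\varphi(x_j,s)$ with $\varphi(x,0)=x$. The common field $s$ is $\cO(\ep)$, with $\partial_js,\partial_j^2s=\cO(\ep/N)$ and $\partial_j\partial_ls=\cO(\ep/N^2)$ for $j\neq l$. The Jacobian determinant of $\Theta_t$ is $\prod_j\partial_x\varphi(x_j,s)$ times a factor $1+\cO(\ep)$ whose derivatives obey the same bounds as those of $s$. The chain rule then shows that transport by $\Theta_t$ changes $|U|$ to at most $(1+C|\ep|)|U|+C|\ep|$, and that
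\begin{equation}
 \|\psi\circ\Theta_t^{-1}\|_j\leq(1+C|\ep|)\|\psi\|_j+C|\ep|[\psi]/N. \label{eq:Theta}
\end{equation}

The uncoupled factor $f^\tau$ sends $U$ to $U'=\log Q^{\otimes N}\re^U$, and its backward kernel is $\cK\psi=\re^{-U'}Q^{\otimes N}(\re^U\psi)$. Suppose that $\beta=|U|$ is small. Under $\cK$, the preimages follow a product law tilted by $\re^U$, whose Dobrushin coefficients $\mathsf{C}_{jl}$ are $\cO(\beta/N)$. F\"ollmer's estimate \cite{Follmer} bounds a covariance by $\sum_{j,l}\|\psi\|_j\mathsf{D}_{jl}\|\psi'\|_l$, where $\mathsf{D}=\sum_{r\geq0}\mathsf{C}^r$. Since $\mathsf{D}_{jl}\leq\delta_{jl}+C/N$, \eqref{eq:cov} holds for $\cK$.

Let $Q_j$ act on the $j$th variable only, and put $U_j=\log Q_j\re^U$ and $\psi_j=\re^{-U_j}Q_j(\re^U\psi)$. Expansion in this one variable gives $\|\partial_j\psi_j\|\leq\|\psi\|_j/6$, $\|\partial_jU_j\|\leq\beta/6$, and $\|\partial_j^2U_j\|\leq\beta/3$. Since $\partial_lU_j=(\partial_lU)_j$, it also gives $\|\partial_l\partial_jU_j\|\leq\beta/(6N)$ for $l\neq j$. Averaging over the other variables, with the new value of the $j$th one held as a parameter, we have
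\begin{equation}
 \partial_jU'=\cK\,\partial_jU_j,\quad
 \partial_j\cK\psi=\cK\,\partial_j\psi_j+\mathrm{Cov}(\psi,\partial_jU_j). \nonumber
\end{equation}
The second identity and \eqref{eq:cov} imply
\begin{equation}
 \|\cK\psi\|_j\leq\|\psi\|_j/6+C\beta[\psi]/N. \label{eq:K}
\end{equation}
Applying \eqref{eq:K} to $\partial_jU_j$ bounds the mixed derivatives of $U'$, while $\partial_j^2U'=\cK\,\partial_j^2U_j+\mathrm{Var}(\partial_jU_j)$. Altogether, $|U'|\leq\beta/2$.

It follows that $F^\tau$ preserves a ball $|U|\leq C|\ep|$, which must contain the invariant density. Equations \pref{eq:Theta} and \pref{eq:K} then give $[\cP^\tau\psi]\leq[\psi]/2$. The same computation for a single step, with $C$ in place of $1/6$, gives $[\cP\psi]\leq C[\psi]$ and \eqref{eq:cov}. Hence \eqref{eq:mix} holds. The density of one unit is $\rho_0[1+\cO(\ep)]$, and its orbit over any fixed time is within $\cO(\ep)$ of an uncoupled one. So $D\geq c$ follows as in the noisy case, and (B) is proved.

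As for (C), the bound on $U$ shows that each preimage $y_j$ has probability at least $c$, given the present state and the preimages of all other units. Fix the preimages outside $A$. The values of $f'$ on each fiber are spread over an interval of length at least $c$. For $z_j=\ep f'(y_j)/N$, each unit in $A$ therefore has a preimage that violates its inequality in (C), and the probability is at most $(1-c)^{|A|}$.

For $z_j=g'(y_j-s)/f'(y_j)$, the same argument works at each fixed small $s$, but the actual mean field $s=\cO(\ep)$ depends on all the preimages. However, for each $i\in A$ and each value of $y_i$, the sum in (C) is a trigonometric polynomial of bounded degree in $s$. The admissible $s$ at which it is small form a bounded number of closed intervals. If one $s$ satisfies all $|A|$ inequalities, then so does one of the $\cO(|A|)$ endpoints of these intervals, and the endpoints are determined by the preimages outside $A$. The probability is thus at most $C|A|(1-c)^{|A|}$. This proves (C), and with it \eqref{eq:main} for the deterministic system \pref{eq:det}.

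The derivation explains why the bulk is universal although the largest LE is not \cite{Velasco}. The coupling strength and the interference between paths affect $\Sigma_k$ only through the logarithmic terms of \eqref{eq:reduction}. These terms matter for $k=1$, but are negligible beside a bulk sum of order $\sqrt N$. Extrapolated toward the edge, \eqref{eq:tail} becomes of order one at $k\sim\log N$, which agrees with the width of the bands observed in Ref.~\cite{Takeuchi}. Our proof does not cover that range.

To conclude, the bulk LEs of globally-coupled chaotic units obey the $1/\sqrt N$ law with the universal profile \pref{eq:Phi}. This is proved for the RM model, together with the tails \pref{eq:tail}, and for the weakly coupled systems \pref{eq:noisy} and \pref{eq:det}. We have not verified conditions (B) and (C) for noise-free tent maps or in the presence of collective chaos. These cases remain open, as does the extension to units with several degrees of freedom, such as those of the Hamiltonian mean-field model.

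\begin{thebibliography}{99}
\bibitem{Kaneko}
K. Kaneko, Physica D {\bf 41}, 137 (1990).
\bibitem{Takeuchi}
K. A. Takeuchi, H. Chat\'e, F. Ginelli, A. Politi, and A. Torcini, Phys. Rev. Lett. {\bf 107}, 124101 (2011); arXiv:1103.4536.
\bibitem{Ginelli}
F. Ginelli, K. A. Takeuchi, H. Chat\'e, A. Politi, and A. Torcini, Phys. Rev. E {\bf 84}, 066211 (2011).
\bibitem{Ahmad}
M. Ahmad and M. Tanzi, arXiv:2609.27484.
\bibitem{Velasco}
D. Velasco, J. M. L\'opez, and D. Paz\'o, arXiv:2110.01949.
\bibitem{RNN}
D. G. Clark, arXiv:2610.12426; H. A. Wang and W. P. Dai, arXiv:2610.14922.
\bibitem{Daido}
H. Daido, Prog. Theor. Phys. {\bf 72}, 853 (1984); R. Zillmer, V. Ahlers, and A. Pikovsky, Phys. Rev. E {\bf 61}, 332 (2000). The picture of $\log|v_j|$ as a Brownian particle in the RM model is that of Ref.~\cite{Takeuchi}.
\bibitem{Paths}
R. Livi, A. Politi, and S. Ruffo, J. Phys. A {\bf 25}, 4813 (1992); F. Cecconi and A. Politi, arXiv:chao-dyn/9901014.
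\bibitem{TV}
R. M. {\L}ochowski, arXiv:0912.4533; R. M. {\L}ochowski and P. Mi{\l}o\'s, arXiv:1011.2977; P. Mi{\l}o\'s, arXiv:1311.2415. At fixed $\Gamma$, the same single-walk problem governs the slopes of the Brownian taut string; see M. Lifshits and A. Podchishchailov, arXiv:2411.04690.
\bibitem{DZ}
A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Sec.~3.7.
\bibitem{Martingale}
M. I. Gordin, Soviet Math. Dokl. {\bf 10}, 1174 (1969); P. Hall and C. C. Heyde, {\it Martingale Limit Theory and Its Application} (Academic Press, 1980).
\bibitem{Baladi}
V. Baladi, {\it Positive Transfer Operators and Decay of Correlations} (World Scientific, 2000), Chap.~2. For earlier size-uniform estimates on coupled expanding maps, see H. H. Rugh, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 35}, 489 (2002), and M. Tanzi, {\it Uniformly expanding coupled maps: self-consistent transfer operators and propagation of chaos}, Commun. Math. Phys. (2023).
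\bibitem{Follmer}
H. F\"ollmer, J. Funct. Anal. {\bf 46}, 387 (1982). The coefficient $\mathsf{C}_{jl}$ is the largest change, in total variation, of the conditional law of one of the two variables when the other is modified. The estimate requires the sums of these coefficients over one index to be less than one.
\end{thebibliography}

\end{document}
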